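\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Simple polyominoes are prime, by Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Qureshi, Shibuta and Shikama that the ideal of a simple polyomino is the toric ideal of a weakly chordal bipartite graph and has a quadratic Gr\"obner basis. By Euler's formula, the vertices of the polyomino can be removed one corner at a time. Each part of the theorem can be read off from the order of removal.
\end{abstract}

\maketitle

\section*{Introduction}

A polyomino is a plane figure made of finitely many unit squares glued along edges. Qureshi \cite{Q} attached to a polyomino $\Pc$ the ideal $I_\Pc$ generated by the $2$-minors of the rectangles inside $\Pc$. These ideals include the ideals of $2$-minors of generic matrices and of ladders. She conjectured that $I_\Pc$ is prime whenever $\Pc$ is simple, that is, has no holes.

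The survey \cite{NQ} records two proofs of this conjecture. Herzog and Saeedi Madani \cite{HM} showed, by studying vertex labelings and rectilinear polygons, that simple polyominoes are balanced, and balanced polyominoes are prime by \cite{HQS}. Qureshi, Shibuta and Shikama \cite{QSS} identified $I_\Pc$ with the toric ideal of a bipartite graph $G(\Pc)$, and obtained a quadratic Gr\"obner basis as well. They draw each long cycle of $G(\Pc)$ as a closed curve and find a chord, either at a self-crossing or by examining the enclosed region. They then apply results of Ohsugi and Hibi \cite{OH1,OH2} on toric ideals of graphs, where the Gr\"obner basis depends in turn on an ordering theorem for the matrices of weakly chordal bipartite graphs. This method was extended to weakly connected collections of cells in \cite{CNU}.

In this paper we prove the full result of \cite{QSS} from Euler's formula for plane graphs and the division algorithm. One count shows that a grid graph without holes has a special kind of corner, which we call an ear. Deleting ears orders the variables, and for the resulting reverse lexicographic order the inner minors are a Gr\"obner basis of the toric ideal. No curves, self-crossings or interiors have to be analyzed, and no theorem on toric ideals of graphs or on chordal graphs is needed. Weak chordality, the main step in \cite{QSS}, becomes a by-product.

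Several ideas come from earlier work. Ears are close relatives of the good corners of \cite{HM}, and the name is borrowed from \cite{M}. Growing a maximal rectangle from one of its sides is a device from \cite[Lemma~2.1]{QSS}. In terms of $G(\Pc)$, our order successively deletes bisimplicial edges in the sense of \cite{GG}. Such orders are known to exist for all weakly chordal bipartite graphs, see \cite{BLS}, and the use of a reverse lexicographic order for these graphs is due to \cite{OH1}. Our contribution is to obtain the order directly from the polyomino, which makes the general theory unnecessary.

\section{Polyominoes, polyomino ideals and grid graphs}

We use the notions of \cite{Q} and \cite{QSS}. A {\em rectangle} is a set $[i,k]\times[j,l]$ in the plane, where $i\leq k$ and $j\leq l$ are integers. It may degenerate to a segment or a point. A {\em cell} is a rectangle of width and height $1$. A {\em path of cells} is a sequence of cells in which consecutive members share an edge. A {\em polyomino} is a finite nonempty set $\Pc$ of cells, any two of which are joined by a path of cells of $\Pc$. We write $V(\Pc)$ and $E(\Pc)$ for the sets of vertices and edges of its cells.

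Let $K$ be a field and $S=K[x_a : a\in V(\Pc)]$. A nondegenerate rectangle all of whose cells lie in $\Pc$ is an {\em inner interval}. If $\{a,d\}$ and $\{b,c\}$ are its pairs of opposite corners, then $x_bx_c-x_ax_d$ is an {\em inner minor}; its sign will not matter. The inner minors generate the {\em polyomino ideal} $I_\Pc$, and $K[\Pc]=S/I_\Pc$.

The horizontal edges in $E(\Pc)$ join up into disjoint segments, the {\em maximal horizontal edge intervals} of $\Pc$, and likewise for the vertical edges. Each $a\in V(\Pc)$ lies on one maximal horizontal edge interval $H_a$ and one maximal vertical edge interval $V_a$. The bipartite graph $G(\Pc)$ has the maximal edge intervals as its vertices, and an edge $\{H_a,V_a\}$ for each $a\in V(\Pc)$. Since $H_a\cap V_a=\{a\}$, we may identify this edge with $a$. Take a variable $t_L$ for each maximal edge interval $L$, and define a $K$-algebra homomorphism
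\[
\varphi\colon S\longrightarrow K[t_L : L \text{ a maximal edge interval}],\qquad \varphi(x_a)=t_{H_a}t_{V_a}.
\]
The prime ideal $J_\Pc=\ker\varphi$ is the {\em toric ideal} of $G(\Pc)$.

In order to delete vertices one at a time, we pass from sets of cells to graphs. A {\em grid graph} is a finite plane graph $\Gamma$ whose vertices lie in $\ZZ^2$ and whose edges are segments of length $1$. Two vertices at distance $1$ need not be adjacent. The {\em rows} and {\em columns} of $\Gamma$ are its maximal horizontal and vertical paths, where a path may be a single vertex. A rectangle is {\em filled} if all lattice points and all unit lattice segments in it belong to $\Gamma$. The interior of a filled cell is a bounded face of $\Gamma$, and we call $\Gamma$ {\em solid} if it has no other bounded faces.

A vertex $a$ of $\Gamma$ is an {\em ear} if it is a corner of a filled rectangle that contains the whole row and the whole column of $a$. In particular, an ear is an end point of its row and of its column.

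A row is a {\em roof} if no edge goes up from it, and a {\em floor} if no edge goes down from it. An {\em arch} is a pair of edges that go down from the same row and are consecutive among the edges going down from that row. The two vertical sides of a filled cell form an arch. All other arches are called {\em open}.

\begin{Example}
The solid grid graph in Figure~\ref{arch} has one roof $H$, two floors and one open arch. Its ears are the four vertices of the floors. The end points of $H$ are not ears, because of the open arch below $H$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \x/\y in {0/0,2/0,0/1,1/1,2/1}
  {\draw[fill=black!12] (\x,\y) rectangle +(1,1);}
\draw[line width=2.2pt] (1,0)--(1,1) (2,0)--(2,1);
\foreach \x in {0,1,2,3} {\fill (\x,0) circle (3pt);}
\node[above] at (1.5,2) {$H$};
\end{tikzpicture}
\caption{an open arch (bold) and four ears (dots)}\label{arch}
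\end{figure}
\end{Example}

\section{Simple polyominoes have ears and are prime}

Fix a rectangle containing the polyomino $\Pc$. As in \cite{Q}, we call $\Pc$ {\em simple} if every cell not in $\Pc$ is joined to a cell outside this rectangle by a path of cells not in $\Pc$.

\begin{Lemma}\label{ear}
Every nonempty solid grid graph has an ear.
\end{Lemma}

\begin{proof}
Turning the graph upside down if necessary, we may assume that it has at least as many roofs as floors. Let it have $n$ vertices, $e_1$ horizontal edges, $e_2$ vertical edges and $f$ filled cells. The graph is solid, so by Euler's formula $n-e_1-e_2+f$ is its number of connected components, which is positive.

There are $n-e_1$ rows. A row with $k\geq 1$ downward edges carries $k-1$ arches, and a floor carries none. Hence there are $e_2-(n-e_1)+\#\text{floors}$ arches. All but $f$ of them are open, so
\begin{equation}\label{count}
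\#\text{open arches}=\#\text{floors}-(n-e_1-e_2+f)<\#\text{roofs}.
\end{equation}

Suppose that there is no ear. Given a roof $H$, let $R$ be the tallest filled rectangle with top side $H$, possibly $H$ itself. The end points of $H$ are not ears, so their columns leave $R$. As $H$ is a roof, they leave through the bottom. Thus an edge goes down from each lower corner of $R$. Some arch hanging from the bottom side of $R$ is therefore open, since otherwise $R$ could be extended one step downwards. The two columns through this arch have their top ends in $H$, so different roofs give different open arches. This contradicts \eqref{count}.
\end{proof}

\begin{Lemma}\label{order}
Let $\Pc$ be a simple polyomino. Then $V(\Pc)$ has a total order $\prec$ with the following property: if $b\in H_a$ and $c\in V_a$ are vertices with $a\prec b$ and $a\prec c$, then $a,b,c$ are corners of an inner interval whose fourth corner $d$ satisfies $a\prec d$.
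\end{Lemma}

\begin{proof}
Let $\Gamma$ be the grid graph with vertex set $V(\Pc)$ and edge set $E(\Pc)$. A path of cells not in $\Pc$ crosses no edge of $\Gamma$. Since $\Pc$ is simple, the interior of every cell not in $\Pc$ lies in the unbounded face. Hence $\Gamma$ is solid, and its filled cells are exactly the cells of $\Pc$.

An ear of a solid grid graph is not surrounded by four filled cells, so it lies on the unbounded face. Deleting it, together with its edges, merges the faces around it into the unbounded face and changes no other face. The graph therefore stays solid. By Lemma~\ref{ear} we can delete ears from $\Gamma$, one after another, until nothing is left. Write $a\prec b$ if $a$ is deleted before $b$.

Let $a,b,c$ be as in the statement, and consider the graph just before $a$ is deleted. Rows and columns only ever lose end points, so none has been split. Thus $b$ is still in the row of $a$, and $c$ is still in its column. As $a$ is an ear, the rectangle with corners $a,b,c$ is filled in this graph. So its cells belong to $\Pc$, and its fourth corner has not yet been deleted.
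\end{proof}

Order the variables by $x_a<x_b$ if $a\prec b$, and let $<$ be the induced reverse lexicographic order on $S$. Of two coprime monomials of the same positive degree, the smaller is then the one containing the least variable that occurs in either.

\begin{Theorem}\label{main}
Let $\Pc$ be a simple polyomino. Then $I_\Pc=J_\Pc$, and the inner minors form a Gr\"obner basis of this ideal with respect to $<$. Moreover, $G(\Pc)$ is weakly chordal, that is, each of its cycles of length greater than $4$ has a chord.
\end{Theorem}

\begin{proof}
The map $\varphi$ sends both monomials of an inner minor to the product of the variables of the four maximal edge intervals containing the sides of its rectangle. Hence $I_\Pc\subset J_\Pc$.

Call a monomial {\em standard} if it is not divisible by the initial monomial of any inner minor. We claim that $\varphi$ sends distinct standard monomials to distinct monomials. Suppose that $u\neq w$ are standard and $\varphi(u)=\varphi(w)$. After cancelling common factors, we may assume that $u$ and $w$ are coprime. Let $x_a$ be the least variable dividing $uw$, say $x_a\mid w$. Then $t_{H_a}t_{V_a}$ divides $\varphi(u)$, so $u$ contains variables $x_b$ and $x_c$ with $b\in H_a$ and $c\in V_a$. Since $x_a\nmid u$, we have $a\prec b$ and $a\prec c$, and in particular $b\neq c$. By Lemma~\ref{order}, there is an inner minor $x_bx_c-x_ax_d$ whose least variable is $x_a$. Its initial monomial $x_bx_c$ divides $u$. This contradiction proves the claim.

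Now divide any $g\in J_\Pc$ by the inner minors. The remainder lies in $J_\Pc$ and is a linear combination of standard monomials, so by the claim it is zero. Hence the inner minors form a Gr\"obner basis of $J_\Pc$, and $I_\Pc=J_\Pc$.

Finally, take a cycle of $G(\Pc)$ of length greater than $4$. Let $a$ be its least edge with respect to $\prec$, and let $b\in H_a$ and $c\in V_a$ be the two neighbouring edges of the cycle. Lemma~\ref{order} gives a vertex $d\in V_b\cap H_c$. As an edge of $G(\Pc)$, it joins the two ends of the path $V_b,H_a,V_a,H_c$ on the cycle, so it is a chord.
\end{proof}

The remaining conclusions of \cite{QSS} follow in the same way as there.

\begin{Corollary}
If $\Pc$ is a simple polyomino, then the ring $K[\Pc]$ is a Koszul, normal and Cohen--Macaulay domain.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main}, $I_\Pc$ is a homogeneous toric ideal with an initial ideal generated by squarefree quadratic monomials. An algebra defined by a quadratic Gr\"obner basis is Koszul, see \cite[Chapter~2]{HHO}. A homogeneous toric ideal with a squarefree initial ideal defines a normal domain \cite[Proposition~13.15]{St}. Normal affine semigroup rings are Cohen--Macaulay by Hochster's theorem \cite[Theorem~6.3.5]{BH}.
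\end{proof}

We never used that $\Pc$ is connected. The proof therefore applies unchanged to every finite collection of cells that is simple in the above sense, and so it also covers the extension in \cite[Theorem~3.3]{CNU}. Holes, on the other hand, cannot be allowed. The proof of Theorem~\ref{main} uses simplicity only through the order $\prec$, and a polyomino with $I_\Pc=J_\Pc$ is simple by \cite[Theorem~2.1]{HM}. Thus a polyomino has an order as in Lemma~\ref{order} if and only if it is simple.

\end{document}
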